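\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cW{\mathcal{W}}
\def\cL{\mathcal{L}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A converse to the coarse curvature criterion\\ for pure jump particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that a finite range particle system with positive rates on a
  graph of polynomial growth is exponentially ergodic if and only if
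  its Wasserstein response to the change of one particle, averaged over
  the particles, decays exponentially at every configuration. This is a
  coarse scalar curvature bound. We deduce that Gaussian concentration
  of Lipschitz functions, Marton's inequality and a Dobrushin type
  comparison estimate hold throughout the exponentially ergodic regime,
  without reversibility, monotonicity or weak interaction.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $E$ be a finite set with $q\geq 2$ elements. Let $V$ be a finite or
countable graph, with graph distance $\rho$, whose balls satisfy
\begin{align}
\label{eq:growth}
|B(i,r)|\leq K(1+r)^D,\quad\forall i\in V,\ r\geq 0.
\end{align}
We place one particle at each site of $V$ and study the Markov process
$(X_t)_{t\geq0}$ on $E^V$ with semigroup $(P_t)_{t\geq0}$ and generator
\begin{align*}
\cL f(x)=\sum_{i\in V}\sum_{a\in E}F_i(x,a)\,\nabla_{i,a}f(x),
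\qquad \nabla_{i,a}f(x)=f(x^{i,a})-f(x),
\end{align*}
where $x^{i,a}$ is obtained from $x$ by replacing $x_i$ with $a$. The
rate $F_i(x,a)$ depends on $x$ only through its restriction to $B(i,1)$
and, for some $\alpha>0$,
\begin{align}
\label{eq:rates}
F_i(x,a)\geq\alpha\quad\text{and}\quad\sum_{a\in E}F_i(x,a)=1.
\end{align}
Every finite range system whose jump rates lie between two positive
constants can be put in this form: replace the graph by one of its
powers, rescale time and adjust the irrelevant rate $F_i(x,x_i)$. We call
the system \emph{exponentially ergodic} if, for some $C_0,\kappa\geq0$ and
$\lambda>0$,
\begin{align}
\label{eq:E}
\|\delta_xP_t-\delta_yP_t\|_{B(i,r)}\leq C_0(1+r)^\kappa e^{-\lambda t},
\quad\forall x,y\in E^V,\ i\in V,\ r,t\geq0,\tag{E}
\end{align}
where $\|\cdot\|_\Lambda$ is the total variation distance between the
marginals on $\Lambda$.

When $V$ is finite, a lower bound $\sigma$ on the coarse Ricci curvature
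for the Hamming distance means that
\begin{align}
\label{eq:ricci}
\cW_V(\delta_{x^{i,a}}P_t,\delta_xP_t)\leq e^{-\sigma t},
\quad\forall x\in E^V,\ i\in V,\ a\in E,\ t\geq0,
\end{align}
where $\cW_V$ is the Wasserstein distance. Villemonais~\cite{Vi} gives a
computable bound of this type for general pure jump particle systems. In
the present setting, it is a relative of Dobrushin's condition and of the
$M<\epsilon$ criterion~\cite[Theorem~I.4.1]{Li}. A positive $\sigma$
yields exponential ergodicity, and also concentration inequalities, error
bounds for time averages and stability of the stationary
distribution~\cite{DGW,O1,Jo,JO}. However, it requires weak interactions.
One may therefore ask whether every exponentially ergodic system is
positively curved in some sense, and whether these further properties
persist when the criterion fails.

\medskip In Section~\ref{sec:main}, we answer the first question. Our main
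result, Theorem~\ref{thm:main}, states that~\eqref{eq:E} is equivalent to
an exponential bound on the response in~\eqref{eq:ricci} which is
\emph{averaged over the direction} $(i,a)$ but remains \emph{uniform in
the configuration} $x$. In geometric language, exponential ergodicity is
characterized by scalar curvature. The proof relies on entropy and does
not construct a coupling generator.

\medskip In Section~\ref{sec:concentration}, we answer the second
question. Under~\eqref{eq:E} alone, Lipschitz functions of $n$ particles
have Gaussian tails at scale $\sqrt n$, uniformly in time. Moreover, an
arbitrary change of size $\varepsilon$ in the rates moves the law of the
system by $O(\varepsilon)$ per site in Wasserstein distance. To our
knowledge, such estimates were previously available only under additional
assumptions: weak interaction~\cite{Do,CCR}, reversibility and strong
spatial mixing~\cite{SZ}, or a rapidly coalescing local
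coupling~\cite{CGT}, which monotonicity can provide~\cite{MO,BS}.

\medskip In Section~\ref{sec:models}, we consider translation invariant
systems, systems with a stationary product measure and a model of
interacting agents. We also show that, for concentration,
\eqref{eq:growth} cannot be replaced by a bound on the degrees.

\medskip We do not obtain the strongest conceivable converse, namely
that~\eqref{eq:E} implies~\eqref{eq:ricci} up to a constant factor in
\emph{every} direction. Nor do we prove that a perturbed system remains
ergodic. We refer to~\cite{CD} for a positive result on the latter
question in a monotone setting and to~\cite{Mo} for related quantum
counterexamples.

\section{Definitions and main result}
\label{sec:main}

Throughout, $C$ denotes a finite constant which may change from line to
line. It depends only on $q,\alpha,K,D$ and on the constants in the
hypothesis being assumed. In particular, it never depends on $|V|$.

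\subsection{Wasserstein distances and speed of propagation}
\label{sec:defs}

The letter $\Lambda$ always denotes a finite non-empty subset of $V$. A
function on $E^V$ is \emph{local} if it depends on finitely many
coordinates. We set $\osc_jf=\sup_{x,a}|\nabla_{j,a}f(x)|$ and let
$\Lip(\Lambda)$ be the set of functions of $(x_j)_{j\in\Lambda}$ such that
$\osc_jf\leq1$ for all $j$. For two probability measures $\mu$ and $\nu$,
\begin{align*}
\cW_\Lambda(\mu,\nu)=\min_{Y\sim\mu,\,Y'\sim\nu}\ \sum_{j\in\Lambda}\P(Y_j\neq Y'_j)
=\sup_{f\in\Lip(\Lambda)}|\mu(f)-\nu(f)|,
\end{align*}
by Kantorovich duality. Total variation is normalized to take values in
$[0,1]$, so that $\|\mu-\nu\|_\Lambda\leq\cW_\Lambda(\mu,\nu)$. The
response of $\Lambda$ to the change of one particle is measured by
\begin{align*}
w^\Lambda_t(x;i,a)=\cW_\Lambda(\delta_{x^{i,a}}P_t,\delta_xP_t),\qquad
\tau^\Lambda_t(x;i,a)=\|\delta_{x^{i,a}}P_t-\delta_xP_t\|_\Lambda.
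\end{align*}

We use the graphical construction. Each site $i$ carries a Poisson clock of
rate one. When it rings, the particle at $i$ is resampled according to
$F_i(X_{t-},\cdot)$ by means of an independent uniform variable. The same
clocks and variables define all the processes $X^x$, $x\in E^V$. For
$U\subset V$, we denote by $X^{x,U}$ the process that ignores the clocks
outside $U$. We set
\begin{align*}
b=2^DK,\qquad v=eb,\qquad R_t=2(v+1)t,\qquad
\Lambda_t=\{i\in V:\ \rho(i,\Lambda)\leq R_t\}.
\end{align*}
By~\eqref{eq:growth}, $|B(i,1)|\leq b$, $|\Lambda_t|\leq C(1+t)^D|\Lambda|$
and
\begin{align}
\label{eq:tail}
\sum_{j\notin B(i,R_t)}e^{vt-\rho(i,j)}\leq e^{vt-R_t/2}\sum_{j\in V}e^{-\rho(i,j)/2}\leq Ce^{-t}.
\end{align}
The first part of the next lemma is the classical finite speed estimate.

\begin{lem}
\label{lem:speed}
\begin{enumerate}[(a)]
\item If $x=y$ on $U$ and $Y$ is either $X^y$ or $X^{y,U}$, then
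\begin{align*}
\P\left(X^x_t(j)\neq Y_t(j)\right)\leq e^{vt-\rho(j,V\setminus U)},\quad\forall j\in V.
\end{align*}
\item If $f$ depends only on the coordinates in $\Lambda$, then
\begin{align}
\label{eq:split}
|\nabla_{i,a}P_tf(x)|\leq 2\tau_t^\Lambda(x;i,a)\sum_{j\in B(i,R_t)}\osc_jf
+\sum_{j\notin B(i,R_t)}e^{vt-\rho(i,j)}\osc_jf.
\end{align}
\item We have $w_t^\Lambda(x;i,a)\leq C(1+t)^D$ and
\begin{align}
\label{eq:w-tau}
\sum_{i\in V}\sum_{a\in E}w_t^\Lambda(x;i,a)\leq
C(1+t)^D\sum_{i\in\Lambda_t}\sum_{a\in E}\tau^\Lambda_t(x;i,a)+C|\Lambda|e^{-t}.
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
A disagreement can appear at a site of $U$ only when its clock rings while
one of its neighbors disagrees. Hence, for any integer
$n\leq\rho(j,V\setminus U)$, a disagreement at $j$ at time $t$ provides a
path $j=i_0,\ldots,i_n$ such that the clocks of $i_0,\ldots,i_{n-1}$ ring
at decreasing times in $[0,t]$. The expected number of such paths and
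times is at most $(bt)^n/n!\leq e^{vt-n}$. This proves~(a).

Let $B=B(i,R_t)$ and let $f_0(z)$ be the value of $f$ after all the
coordinates of $z$ in $B$ are set to a fixed symbol. Then
$|f-f_0|\leq\sum_{j\in B}\osc_jf$, so that the contribution of $f-f_0$ is
bounded by the first term in~\eqref{eq:split}. The function $f_0$ does not
depend on $B$ and $\osc_jf_0\leq\osc_jf$. By~(a) with $U=V\setminus\{i\}$,
its contribution is bounded by the second term. This proves~(b).

For~(c), take the supremum over $f\in\Lip(\Lambda)$ in~\eqref{eq:split},
using $\osc_jf\leq\one_{j\in\Lambda}$. The first term vanishes when
$i\notin\Lambda_t$. The second term and its sum over $i$ are controlled
by~\eqref{eq:tail}.
\end{proof}

When $V$ is infinite, Dynkin's formula requires a short justification. Call
$\varphi:[0,T]\times E^V\to\R$ \emph{regular} if it is continuous,
piecewise $C^1$ in time for the uniform norm, and satisfies
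$\sum_i\sup_s\osc_i\varphi(s,\cdot)<\infty$. Dynkin's formula extends from
local to regular functions: freeze the coordinates outside a large finite
set and use dominated convergence. If $f$ is local, then $P_sf$ is regular
and $\partial_sP_sf=\cL P_sf$, by Lemma~\ref{lem:speed}(a)
and~\cite[Theorem~I.3.9]{Li}. Time integrals of $P_sf$ and smooth functions
of finitely many regular functions are regular as well.

\subsection{Main result}

We define
\begin{align*}
\Delta(t)&=\sup_\Lambda\ \sup_{x,y\in E^V}\ \frac{1}{|\Lambda|}\,\cW_\Lambda(\delta_xP_t,\delta_yP_t),\\
S(t)&=\sup_\Lambda\ \sup_{x\in E^V}\ \frac1{|\Lambda|}\sum_{i\in V}\sum_{a\in E}
\cW_\Lambda(\delta_{x^{i,a}}P_t,\delta_xP_t).
\end{align*}
For $f\in\Lip(\Lambda)$, the first quantity bounds the range of $P_tf$. The
second bounds its gradient, in $\ell^1$ norm, at every point.

\begin{thm}
\label{thm:main}
Assume~\eqref{eq:growth} and~\eqref{eq:rates}. Then, for all $t\geq2$,
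\begin{align}
\label{eq:main}
S(t)\leq C(1+t)^{2D}\sup_{u\in[t-1,t]}\Delta(u)^{1/6}+Ce^{-t}.
\end{align}
Moreover, the following properties are equivalent.
\begin{enumerate}[(i)]
\item The system is exponentially ergodic in the sense of~\eqref{eq:E}.
\item There exist $C_1,\gamma_1>0$ such that $\Delta(t)\leq C_1e^{-\gamma_1t}$ for all $t\geq0$.
\item There exist $C_2,\gamma_2>0$ such that $S(t)\leq C_2e^{-\gamma_2t}$ for all $t\geq0$.
\end{enumerate}
The constants in each property can be chosen to depend only on
$q,\alpha,K,D$ and on the constants in any one of the others.
\end{thm}

\begin{rem}
When $V$ is finite and $a\neq x_i$, the number $1-w_t^V(x;i,a)$ is the
coarse Ricci curvature of the kernel $P_t$ in the direction
$(x,x^{i,a})$, see~\cite{O1} and, for curvature over several steps,
\cite{Pa}. Ollivier~\cite{O2} proposed to define a scalar curvature by
averaging over the directions, and asked what it implies. With uniform
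weights, this average is at least $1-S(t)/(q-1)$ at every $x$. A Ricci
bound~\eqref{eq:ricci} with $\sigma>0$ implies~(iii),
by~\eqref{eq:w-tau} and $\tau_t^\Lambda\leq w_t^V$.
\end{rem}

\begin{rem}
Property~\eqref{eq:E} gives no information on a ball of radius $r$ until a
time of order $\log r$. By contrast, (iii) applies to arbitrarily large
sets after a bounded time. The passage from~(i) to~(ii) is a decomposition
into blocks and corridors, of a kind familiar from the theory of the
$\bar d$ distance (see~\cite{Sh}, and~\cite{St} for $\bar d$ convergence of
spin systems). We choose the blocks by Awerbuch's ball growing
procedure~\cite{Aw}. The main point is~\eqref{eq:main}. A small range does
not in general force a small gradient: the parity of $n$ bits has range one
and a gradient of $\ell^1$ norm $n$. Positivity of the rates rules out this
behavior.
\end{rem}

The proof rests on the following estimate, established in
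Subsection~\ref{sec:entropy}.

\begin{prop}
\label{prop:key}
For all $t\geq2$, $s\in(0,1]$, $x\in E^V$ and all finite sets
$\Lambda,I\subset V$,
\begin{align*}
\sum_{i\in I}\sum_{a\in E}\tau_t^\Lambda(x;i,a)^2\leq
\frac{2+\log q}{\alpha s}\,|\Lambda|\sqrt{\Delta(t-s)}+2qb^2s^2|I|.
\end{align*}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1: proof of~\eqref{eq:main} and of (ii)$\Rightarrow$(iii).}
Fix $t\geq2$ and any $\bar\Delta\in(0,1]$ which bounds $\Delta$ on
$[t-1,t]$. We apply Proposition~\ref{prop:key} with
$I=\Lambda_t\supset\Lambda$ and $s=\bar\Delta^{1/6}$. Its right hand side
is then at most $C|\Lambda_t|\bar\Delta^{1/3}$, and the Cauchy--Schwarz
inequality gives
\begin{align*}
\sum_{i\in\Lambda_t}\sum_{a\in E}\tau_t^\Lambda(x;i,a)\leq
C|\Lambda_t|\bar\Delta^{1/6}\leq C(1+t)^D|\Lambda|\bar\Delta^{1/6}.
\end{align*}
Together with~\eqref{eq:w-tau}, this proves~\eqref{eq:main}.
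Inequality~\eqref{eq:w-tau} and $\tau_t^\Lambda\leq1$ also show that
$S\leq C$ on $[0,2]$. Hence (ii) implies~(iii).

\medskip\noindent\textit{Step 2: choice of blocks.}
Let $r\geq1$ be an integer and let $\eta\in(0,1]$. We claim that $\Lambda$
contains sets $A_1,\ldots,A_m$ at mutual distances larger than $r$, each
included in a ball of radius at most $Cr^2/\eta^2$, whose union $A$
satisfies $|\Lambda\setminus A|\leq\eta|\Lambda|$.

Start with $U=\Lambda$. Pick $i\in U$ and let $k\geq0$ be the smallest
integer such that
\begin{align*}
|U\cap B(i,(k+1)r)|\leq(1+\eta)\,|U\cap B(i,kr)|.
\end{align*}
Declare $U\cap B(i,kr)$ to be a block, remove $B(i,(k+1)r)$ from $U$ and
repeat until $U$ is empty. Later blocks are at distance larger than $r$
from this one, and the number of sites discarded at this stage is at most
$\eta$ times its size. By minimality of $k$, we have
$(1+\eta)^k\leq K(1+kr)^D$. If $k\geq1$, the inequalities
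$\log(1+\eta)\geq\eta\log2$ and $\log(1+z)\leq\sqrt z$ yield
$k\eta\log2\leq(\log K+D)\sqrt{kr}$. Thus $kr\leq Cr^2/\eta^2$, as claimed.

\medskip\noindent\textit{Step 3: (i)$\Rightarrow$(ii).}
Since $\Delta\leq1$, we may assume that $t\geq1$. Set
$\lambda'=\lambda\wedge1$ and $\gamma_1=\lambda'/(4(\kappa+D+1))$. We apply
Step~2 with $r=2\lceil R_t\rceil$ and $\eta=e^{-\gamma_1t}$, so that the
blocks lie in balls of radius $\ell\leq Ct^2e^{2\gamma_1t}$. The sets
$U_k=\{j:\rho(j,A_k)\leq r/2\}$ are disjoint. Define $Y^x\in E^A$ by
\begin{align*}
Y^x(j)=X_t^{x,U_k}(j),\quad\forall j\in A_k,\ 1\leq k\leq m.
\end{align*}
The restrictions of $Y^x$ to the blocks are independent. By
Lemma~\ref{lem:speed}(a), $\P(Y^x(j)\neq X^x_t(j))\leq e^{-t}$ for all
$j\in A$. Therefore, by~\eqref{eq:E}, the total variation distance between
the restrictions of $Y^x$ and $Y^y$ to one block is at most
\begin{align*}
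p=C_0(1+\ell)^\kappa e^{-\lambda t}+2K(1+\ell)^De^{-t}
\leq Ct^{2(\kappa+D)}e^{-\lambda't/2}\leq Ce^{-\gamma_1t}.
\end{align*}
Coupling each block optimally, independently of the others, shows that the
laws of $Y^x$ and $Y^y$ are at $\cW_A$ distance at most $p|A|$. By the
triangle inequality,
\begin{align*}
\cW_\Lambda(\delta_xP_t,\delta_yP_t)\leq|\Lambda\setminus A|+(p+2e^{-t})|A|
\leq C|\Lambda|e^{-\gamma_1t}.
\end{align*}

\medskip\noindent\textit{Step 4: (iii)$\Rightarrow$(i).}
Let $\Lambda=B(i,r)$ and let $z$ be equal to $y$ on $\Lambda_t$ and to $x$
elsewhere. Lemma~\ref{lem:speed}(a) gives
$\|\delta_zP_t-\delta_yP_t\|_\Lambda\leq|\Lambda|e^{-t}$. One goes from $x$
to $z$ by changing at most $|\Lambda_t|$ coordinates, and each change moves
the marginal on $\Lambda$ at time $t$ by at most $|\Lambda|S(t)$. Hence
\begin{align*}
\|\delta_xP_t-\delta_yP_t\|_\Lambda\leq C(1+t)^D|\Lambda|^2S(t)+|\Lambda|e^{-t},
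\end{align*}
and~\eqref{eq:E} follows with $\kappa=2D$.
\end{proof}

\subsection{The entropy estimate}
\label{sec:entropy}

Consider an observer who follows the process during $[0,s]$ and tries to
predict the state of $\Lambda$ at time $t$. If $\Delta(t-s)$ is small, the
observer gains little information per site. On the other hand, every change
of one particle occurs at rate at least $\alpha$, and the informational
contributions of the jumps add up. Most changes must therefore be almost
undetectable at time $t$. This accounting is borrowed from the area theorem
of coding theory~\cite{AKB}.

We write $H(m)=-\sum_zm(z)\log m(z)$ for the entropy of a probability
measure $m$ on $E^\Lambda$, and $\KL$ for the relative entropy. The next
lemma is a form of the classical continuity of entropy in the $\bar d$
distance~\cite{Sh}.

\begin{lem}
\label{lem:fano}
For any probability measures $m,m'$ on $E^\Lambda$,
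\begin{align*}
H(m)-H(m')\leq(2+\log q)\sqrt{|\Lambda|\,\cW_\Lambda(m,m')}.
\end{align*}
\end{lem}

\begin{proof}
Let $(Y,Y')$ be an optimal coupling and let $p_j=\P(Y_j\neq Y_j')$. The
entropy of a Bernoulli variable with parameter $p$ is at most $2\sqrt p$.
Subadditivity and Fano's inequality thus give
\begin{align*}
H(Y)-H(Y')\leq H(Y\mid Y')\leq\sum_{j\in\Lambda}H(Y_j\mid Y'_j)
\leq(2+\log q)\sum_{j\in\Lambda}\sqrt{p_j}.
\end{align*}
We conclude with the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We omit the superscript $\Lambda$ and write $X=X^x$. Let $m_{u,y}$ be the
marginal of $\delta_yP_u$ on $\Lambda$.

\medskip\noindent\textit{Step 1: a bound along the trajectory.}
By~\eqref{eq:rates}, the graphical construction can be arranged so that,
for each $a\in E$, a fixed interval of length $\alpha$ for the uniform
variable produces the symbol $a$ in every configuration. Considering the
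last ring at each site of $\Lambda$, we get
$m_{u,y}(z)\geq(\alpha(1-e^{-1}))^{|\Lambda|}$ for all $u\geq1$, $y$ and
$z$. Hence $\varphi(r,y)=H(m_{t-r,y})$ is regular on $[0,s]\times E^V$.

For positive probability vectors $m$ and $m'$, the differential $DH$ of $H$
satisfies
\begin{align*}
H(m')-H(m)-DH(m)(m'-m)=-\KL(m'\mid m).
\end{align*}
Since $\partial_um_{u,y}=\sum_{i,a}F_i(y,a)(m_{u,y^{i,a}}-m_{u,y})$, it
follows that
\begin{align*}
-(\partial_r+\cL)\varphi(r,y)&=\sum_{i,a}F_i(y,a)\KL\left(m_{t-r,y^{i,a}}\mid m_{t-r,y}\right)\\
&\geq2\alpha\sum_{i,a}\tau_{t-r}(y;i,a)^2,
\end{align*}
by~\eqref{eq:rates} and Pinsker's inequality. Dynkin's formula yields
\begin{align*}
2\alpha\int_0^s\sum_{i,a}\E\left[\tau_{t-r}(X_r;i,a)^2\right]dr
\leq H(m_{t,x})-\E H(m_{t-s,X_s}).
\end{align*}
The measure $m_{t,x}$ is a mixture of the measures $m_{t-s,y}$,
$y\in E^V$. By convexity,
$\cW_\Lambda(m_{t,x},m_{t-s,y})\leq|\Lambda|\Delta(t-s)$ for every $y$.
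Lemma~\ref{lem:fano} now shows that
\begin{align}
\label{eq:area}
2\int_0^s\sum_{i,a}\E\left[\tau_{t-r}(X_r;i,a)^2\right]dr
\leq\frac{2+\log q}{\alpha}\,|\Lambda|\sqrt{\Delta(t-s)}.
\end{align}

\medskip\noindent\textit{Step 2: a bound at the starting point.}
Fix $i$, $a$ and $r\in[0,s]$, and let $X'=X^{x^{i,a}}$. With probability at
least $1-bs$, no clock of $B(i,1)$ rings during $[0,r]$. On this event, the
particle at $i$ is neither updated nor read, so that $X'_r=(X_r)^{i,a}$,
however many jumps occur elsewhere. By the Markov property and the
convexity of total variation,
\begin{align*}
\tau_t(x;i,a)\leq\E\|m_{t-r,X'_r}-m_{t-r,X_r}\|_\Lambda
\leq\E\,\tau_{t-r}(X_r;i,a)+bs.
\end{align*}
Squaring and averaging over $r$, we obtain
\begin{align*}
\tau_t(x;i,a)^2\leq\frac2s\int_0^s\E\left[\tau_{t-r}(X_r;i,a)^2\right]dr+2b^2s^2.
\end{align*}
It remains to sum over $(i,a)\in I\times E$ and to use~\eqref{eq:area}.
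\end{proof}

\section{Concentration and comparison inequalities}
\label{sec:concentration}

In this section, we assume~\eqref{eq:E}. By Theorem~\ref{thm:main}, we can
fix $\gamma\in(0,1]$, depending only on $q,\alpha,K,D,C_0,\kappa,\lambda$,
such that
\begin{align}
\label{eq:gamma}
\Delta(t)+S(t)\leq Ce^{-\gamma t},\quad\forall t\geq0.
\end{align}
A stationary distribution $\pi$ exists by compactness. It is unique, since
\begin{align}
\label{eq:conv}
\cW_\Lambda(\delta_xP_t,\pi)\leq|\Lambda|\Delta(t).
\end{align}

We treat the process and its perturbations together. Given
$\varepsilon\in[0,1]$, an \emph{$\varepsilon$-perturbation} is a c\`adl\`ag
adapted process $\widetilde X$ in $E^V$, with progressively measurable
rates $\widetilde F_i(s,a)\geq0$, such that
\begin{align*}
|\widetilde F_i(s,a)-F_i(\widetilde X_s,a)|\leq\varepsilon,\quad\forall s,i,a,
\end{align*}
and such that
$f(\widetilde X_t)-\int_0^t\sum_{i,a}\widetilde F_i(s,a)\nabla_{i,a}f(\widetilde X_s)\,ds$
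is a martingale for every local $f$. The new rates may depend on time, on
the whole configuration and on the past. The original process corresponds
to $\varepsilon=0$.

\begin{thm}
\label{thm:conc}
Assume~\eqref{eq:growth}, \eqref{eq:rates} and~\eqref{eq:E}. Let
$\widetilde X$ be an $\varepsilon$-perturbation started from $x$. For every
finite $\Lambda$, every $f\in\Lip(\Lambda)$ and all $t\geq0$, $\theta\in\R$,
\begin{align}
\label{eq:conc1}
\log\E\exp\left(\theta\big(f(\widetilde X_t)-P_tf(x)\big)\right)
&\leq C|\Lambda|\left(\theta^2+\varepsilon|\theta|\right),\\
\label{eq:conc2}
\log\E\exp\left(\theta\int_0^t\big(f(\widetilde X_s)-\pi(f)\big)\,ds\right)
&\leq C|\Lambda|\left(|\theta|+t\theta^2+t\varepsilon|\theta|\right).
\end{align}
\end{thm}

\begin{cor}
\label{cor:conc}
Under the same assumptions, the following estimates hold.
\begin{enumerate}[(a)]
\item (Gaussian tails.) For all $t,r>0$,
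\begin{align*}
\P\left(|f(\widetilde X_t)-\pi(f)|\geq C|\Lambda|(\varepsilon+e^{-\gamma t})+r\right)&\leq2e^{-r^2/(C|\Lambda|)},\\
\P\left(\Big|\frac1t\int_0^tf(\widetilde X_s)\,ds-\pi(f)\Big|\geq C|\Lambda|\Big(\varepsilon+\frac1t\Big)+r\right)&\leq2e^{-tr^2/(C|\Lambda|)}.
\end{align*}
\item (Marton's inequality.) Let $\mu$ be $\pi$ or any of the measures
$\delta_xP_t$. Then $\mu(|f-\mu(f)|\geq r)\leq2e^{-r^2/(C|\Lambda|)}$ and,
for every probability measure $\nu$,
\begin{align*}
\cW_\Lambda(\nu,\mu)^2\leq C|\Lambda|\KL(\nu_\Lambda\mid\mu_\Lambda),
\end{align*}
where $\nu_\Lambda$ and $\mu_\Lambda$ are the marginals on $\Lambda$.
\item (Comparison.) We have
$\cW_\Lambda(\mathrm{Law}(\widetilde X_t),\delta_xP_t)\leq C\varepsilon|\Lambda|$
for all $t\geq0$. Any stationary distribution $\widetilde\pi$ of a
Markovian $\varepsilon$-perturbation satisfies
$\cW_\Lambda(\widetilde\pi,\pi)\leq C\varepsilon|\Lambda|$.
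\end{enumerate}
\end{cor}

\begin{rem}
These results concern \emph{all} Lipschitz functions, such as the Hamming
distance to an arbitrary subset of $E^\Lambda$. For expectations of local
observables, stability under rapid mixing is known from the work of Cubitt,
Lucia, Michalakis and P\'erez-Garc\'ia~\cite{CLMP}. For sums of local
functions, concentration can be approached through decay of correlations.
For general Lipschitz functions, the bounded difference inequalities
of~\cite{Zh}, which use only a dependency graph, lose a power of the volume
on the square lattice. Inequality~(b) originates in Marton's
work~\cite{Ma}, and its equivalence with Gaussian concentration is due to
Bobkov and G\"otze~\cite{BG}.
\end{rem}

The proof follows the usual exponential martingale argument (compare
\cite{O1,Jo}), with one modification. Scalar curvature controls the
quadratic variation, but not the largest jump. We therefore follow the
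martingale only over a time of order $\log(1/|\theta|)$, and control the
earlier past by means of $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
We may assume that $\pi(f)=0$ and, replacing $f$ with $-f$, that
$\theta>0$. The range of $f$ has length at most $|\Lambda|$, so that both
inequalities are trivial when $\theta\geq1$. Let $\theta\in(0,1)$ and
define $u>0$ by $e^{-\gamma u}=\theta$. Then
\begin{align}
\label{eq:horizon}
\Delta(u)\leq C\theta\quad\text{and}\quad\theta(1+u)^{D+1}\leq C.
\end{align}
By Lemma~\ref{lem:speed}(c) and~\eqref{eq:gamma}, we have
$|\nabla_{i,a}P_rf|\leq C(1+r)^D$ and, at every configuration,
\begin{align}
\label{eq:grad}
\sum_{i,a}|\nabla_{i,a}P_rf|\leq C|\Lambda|e^{-\gamma r},\qquad
\sum_{i,a}|\nabla_{i,a}P_rf|^2\leq C|\Lambda|(1+r)^De^{-\gamma r}.
\end{align}
Let $\widetilde\cL_s=\sum_{i,a}\widetilde F_i(s,a)\nabla_{i,a}$, and let
$g$ be a regular function such that $\theta|\nabla_{i,a}g|\leq C$. Since
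$\widetilde F_i\leq2$ and $e^z-1-z\leq z^2e^{|z|}$, we have, at the point
$(s,\widetilde X_s)$,
\begin{align}
\label{eq:drift}
e^{-\theta g}(\partial_s+\widetilde\cL_s)e^{\theta g}\leq
\theta(\partial_s+\cL)g+\varepsilon\theta\sum_{i,a}|\nabla_{i,a}g|
+C\theta^2\sum_{i,a}|\nabla_{i,a}g|^2.
\end{align}

\medskip\noindent\textit{Step 1: proof of~\eqref{eq:conc1}.}
Set $t_0=(t-u)_+$ and $g(s,\cdot)=P_{t-s}f$ for $s\in[t_0,t]$. Then
$(\partial_s+\cL)g=0$, and $\theta|\nabla_{i,a}g|\leq C$
by~\eqref{eq:horizon}. By~\eqref{eq:grad}, the right hand side
of~\eqref{eq:drift} is at most
\begin{align*}
C|\Lambda|(\theta^2+\varepsilon\theta)(1+t-s)^De^{-\gamma(t-s)}.
\end{align*}
Dynkin's formula and Gronwall's lemma give
\begin{align*}
\E e^{\theta f(\widetilde X_t)}\leq e^{C|\Lambda|(\theta^2+\varepsilon\theta)}\,
\E e^{\theta P_{t-t_0}f(\widetilde X_{t_0})}.
\end{align*}
If $t_0=0$, this is~\eqref{eq:conc1}. Otherwise $t-t_0=u$ and $P_tf(x)$ is
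an average of values of $P_uf$. Hence, for every $y$,
\begin{align*}
P_uf(y)\leq P_tf(x)+|\Lambda|\Delta(u)\leq P_tf(x)+C|\Lambda|\theta,
\end{align*}
and~\eqref{eq:conc1} follows again.

\medskip\noindent\textit{Step 2: proof of~\eqref{eq:conc2}.}
For $s\in[0,t]$, set $g(s,\cdot)=\int_0^{u\wedge(t-s)}P_rf\,dr$. Then
$g(t,\cdot)=0$, and $|g|\leq C|\Lambda|$ by~\eqref{eq:conv}. Moreover,
\eqref{eq:conv} and~\eqref{eq:horizon} give $\theta|\nabla_{i,a}g|\leq C$
and, for $s\neq t-u$,
\begin{align*}
f+(\partial_s+\cL)g=\one_{s<t-u}\,P_uf\leq C|\Lambda|\theta.
\end{align*}
By~\eqref{eq:grad} and Minkowski's inequality, both sums
in~\eqref{eq:drift} are at most $C|\Lambda|$. The drift of the bounded
process
\begin{align*}
Z_s=\exp\left(\theta\int_0^sf(\widetilde X_r)\,dr+\theta g(s,\widetilde X_s)\right)
\end{align*}
is therefore at most $C|\Lambda|(\theta^2+\varepsilon\theta)Z_s$. Since
$Z_0\leq e^{C|\Lambda|\theta}$, Gronwall's lemma concludes the proof.
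\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
Part~(a) follows from Theorem~\ref{thm:conc}, from~\eqref{eq:conv} and from
the exponential Chebyshev inequality. Taking $\varepsilon=0$
in~\eqref{eq:conc1}, and letting $t\to\infty$ in the case $\mu=\pi$, we get
$\log\mu(e^{\theta(f-\mu(f))})\leq C|\Lambda|\theta^2$. This gives the tail
bound in~(b). By the variational formula for relative entropy, it also
gives
\begin{align*}
\theta\big(\nu(f)-\mu(f)\big)\leq\KL(\nu_\Lambda\mid\mu_\Lambda)+C|\Lambda|\theta^2.
\end{align*}
Optimizing over $\theta$ and $f$ completes the proof of~(b). Finally,
dividing~\eqref{eq:conc1} by $\theta$ and letting $\theta\downarrow0$
proves the first claim of~(c). For the second, combine it
with~\eqref{eq:conv}, integrate in $x$ with respect to $\widetilde\pi$ and
let $t\to\infty$.
\end{proof}

\section{Application to some models}
\label{sec:models}

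We begin with translation invariant systems in
Subsection~\ref{sec:lattice}. Subsections~\ref{sec:bernoulli}
and~\ref{sec:agents} deal with stationary product measures and with
interacting agents, and Subsection~\ref{sec:tree} contains a counterexample
on trees. We shall use twice the following identity, valid for local $f$
whenever $P_sf\to\pi(f)$ uniformly:
\begin{align}
\label{eq:var}
\Var_\pi(P_tf)=\int_t^\infty\sum_{i,a}\pi\left(F_i(\cdot,a)\,|\nabla_{i,a}P_sf|^2\right)ds.
\end{align}
It is obtained by differentiating $s\mapsto\pi((P_sf)^2)$ and using the
stationarity of $\pi$.

\subsection{Translation invariant systems}
\label{sec:lattice}

In this case, the average over the directions can be exchanged for an
average over the configuration. A change of one particle in equilibrium is
then forgotten even by an observer of the entire lattice.

\begin{cor}
\label{cor:lattice}
Assume that $V=\Z^d$, that the graph and the rates are translation
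invariant, and that~\eqref{eq:E} holds. Then, for all $i,a$ and $t\geq0$,
\begin{align}
\label{eq:typical}
\int\|\delta_{x^{i,a}}P_t-\delta_xP_t\|_{\Z^d}\,\pi(dx)\leq
\int\sup_\Lambda w_t^\Lambda(x;i,a)\,\pi(dx)\leq Ce^{-\gamma t}.
\end{align}
Moreover, for every local function $f$ and all $t\geq0$,
\begin{align}
\label{eq:weighted}
\Var_\pi(P_tf)\leq Ce^{-\gamma t/2}\sum_{j\in\Z^d}(\osc_jf)^2.
\end{align}
\end{cor}

\begin{proof}
Being unique, $\pi$ is translation invariant. Let $Q_n=\{-n,\ldots,n\}^d$.
The quantity $w_t^\Lambda$ increases with $\Lambda$, and
$i+Q_k\subset Q_{n+k}$ for $i\in Q_n$. Therefore
\begin{align*}
|Q_n|\int w_t^{Q_k}(x;0,a)\,\pi(dx)\leq
\int\sum_{i\in Q_n}w_t^{Q_{n+k}}(x;i,a)\,\pi(dx)\leq|Q_{n+k}|\,S(t).
\end{align*}
Letting $n\to\infty$ and then $k\to\infty$ proves the second inequality
in~\eqref{eq:typical}. The first one holds because total variation on
$\Z^d$ is the supremum of the total variations on finite sets.

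Now square~\eqref{eq:split} at time $s$ and integrate with respect to
$\pi$. By~\eqref{eq:typical},
$\pi((\tau_s^\Lambda)^2)\leq\pi(\tau_s^\Lambda)\leq Ce^{-\gamma s}$. The
symmetric kernels $\one_{\rho(i,j)\leq R_s}$ and
$e^{vs-\rho(i,j)}\one_{\rho(i,j)>R_s}$ have row sums, and hence $\ell^2$
operator norms, at most $C(1+s)^D$ and $Ce^{-s}$ respectively. Thus
\begin{align*}
\sum_{i,a}\pi\left(|\nabla_{i,a}P_sf|^2\right)\leq
C\left((1+s)^{2D}e^{-\gamma s}+e^{-2s}\right)\sum_j(\osc_jf)^2,
\end{align*}
and~\eqref{eq:weighted} follows from~\eqref{eq:var}.
\end{proof}

\begin{rem}
We do not know whether $|\Lambda|$ can also be replaced by
$\sum_j(\osc_jf)^2$ in the Gaussian tail bound of
Corollary~\ref{cor:conc}(b).
\end{rem}

\subsection{Systems with a stationary product measure}
\label{sec:bernoulli}

Marcovici and Taati~\cite[Theorem~2]{MT} proved the following. If a
translation invariant finite range system on $\Z^d$
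satisfies~\eqref{eq:rates} and has a stationary i.i.d.\ measure $\pi$, then
there are $c_1,c_2>0$ such that
$\|\mu P_t-\pi\|_J\leq c_1n^{d/2}e^{-c_2t}$, for every initial law $\mu$ and
every finite region $J$ of diameter $n$. In particular, \eqref{eq:E} holds.

Their proof uses entropy, allows arbitrarily strong interactions and does
not provide a contracting coupling. Our results nevertheless apply to all
these systems. Their laws at all times, from any deterministic initial
state, satisfy Marton's inequality with a common constant. Every stationary
distribution of an $\varepsilon$-perturbation lies within $C\varepsilon$
per site of the product measure.

\subsection{Agents with local and global interactions}
\label{sec:agents}

Let $V$ have $N$ sites and interpret $E$ as a set of opinions. Assume that
the local rates satisfy~\eqref{eq:E} and are invariant under permutations
of $E$, so that $\pi(x_i=a)=1/q$. In the spirit of~\cite[Section~3]{Vi},
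let the agents also react to the global popularity of each opinion:
\begin{align*}
\widetilde F_i(x,a)=F_i(x,a)+\phi(\mu_x(a)),\qquad
\mu_x(a)=\frac1N\sum_{j\in V}\one_{x_j=a},
\end{align*}
where $\phi:[0,1]\to[0,\varepsilon]$ is an arbitrary function.
Corollary~\ref{cor:conc}(a), applied to $f(x)=N\mu_x(a)$, gives
\begin{align*}
\P\left(\Big|\mu_{\widetilde X_t}(a)-\frac1q\Big|\geq C(\varepsilon+e^{-\gamma t})+r\right)\leq2e^{-Nr^2/C}.
\end{align*}
For small $\varepsilon$, a large majority thus dissolves in a time
independent of $N$. The local interaction need not be weak and $\phi$ need
not be continuous.

\subsection{A counterexample on trees}
\label{sec:tree}

We use a dynamical version of the classical broadcast model. Let $V$ be the
rooted $k$-ary tree of depth $n$, let $E=\{-1,1\}$ and fix $p\in(0,1)$ such
that $kp^2>1$. When its clock rings, the root takes a uniform value. Any
other site copies its parent with probability $p$ and takes a uniform value
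otherwise. The degrees are bounded and~\eqref{eq:rates} holds with
$\alpha=(1-p)/2$.

Traced backwards in time, the value at a site meets a uniform resampling at
rate at least $1-p$. Hence, for all $n$ and $\Lambda$,
\begin{align*}
\|\delta_xP_t-\delta_yP_t\|_\Lambda\leq\cW_\Lambda(\delta_xP_t,\delta_yP_t)
\leq|\Lambda|e^{-(1-p)t}.
\end{align*}
Let $M_l$ be the sum of the spins at depth $l$. Then $\cL M_0=-M_0$ and
$\cL M_l=-M_l+kpM_{l-1}$ for $l\geq1$. So $P_sM_n$ is linear in the spins,
and the coefficient of the root is $e^{-s}(kps)^n/n!$. Keeping only the
root in~\eqref{eq:var}, we find
\begin{align*}
\Var_\pi(M_n)\geq2\int_0^\infty e^{-2s}\frac{(kps)^{2n}}{(n!)^2}\,ds
=\frac{(kp)^{2n}}{4^n}\binom{2n}{n}\geq k^n\,\frac{(kp^2)^n}{2n+1}.
\end{align*}
Since $M_n/2$ is a $1$-Lipschitz function of the $k^n$ leaves,
Corollary~\ref{cor:conc}(b) cannot hold for this family with a constant
independent of $n$.

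\end{document}
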